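\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The local--global conjecture for zero-cycles on products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties over a number field, each with a
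zero-cycle of degree one. We prove that the local--global conjecture of
Colliot-Th\'el\`ene--Sansuc and Kato--Saito holds for $X\times Y$ if it holds for
$Y$, if it holds for $X$ over every finite extension, and if $H^1(X,\cO_X)=0$.
There is no condition on the geometry of $Y$. The Picard group of $X$ may have
torsion, and no finiteness of its Brauer group is assumed. The case of two
irregular factors remains open, and we reduce it to products of two curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with absolute Galois group $G_k$. All varieties and
curves are smooth, projective and geometrically integral. For a variety $X/k$ and
a finite place $v$ put $C_v(X)=\CH_0(X_{k_v})$. For an infinite place $v$ let
$C_v(X)$ be the quotient of $\CH_0(X_{k_v})$ by the norms from $\bar k_v$. Write
$\widehat A=\varprojlim_n A/nA$ for an abelian group $A$. The Brauer--Manin pairing
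gives a complex
\begin{equation}\label{eq:E}
 \widehat{\CH_0(X)}\longrightarrow\prod_v\widehat{C_v(X)}
 \longrightarrow\Hom(\Br X,\QQ/\ZZ).
\end{equation}
We say that $X$ \emph{satisfies} (E) if this complex is exact. Conjecturally every
variety does. The conjecture is due to Colliot-Th\'el\`ene--Sansuc \cite{CTS} and
Kato--Saito \cite{KS86} (see also \cite{CT}), and this formulation is from
\cite{vH,W}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be varieties over $k$, each with a zero-cycle of degree one, and
suppose that $H^1(X,\cO_X)=0$. If $Y$ satisfies {\rm(E)}, and $X_F$ satisfies
{\rm(E)} for every finite extension $F/k$, then $X\times Y$ satisfies {\rm(E)}.
\end{theorem}

For rational points, compatibility of the Brauer--Manin obstruction with products
is a theorem of Skorobogatov--Zarhin \cite[Theorem~C]{SZ}. The problem for
zero-cycles is of a different nature, because a zero-cycle on $X\times Y$ is not
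determined by its two projections. The fibration theorem of Harpaz--Wittenberg
\cite{HW} covers the product of a curve and a rationally connected variety.
Balestrieri--Newton \cite{BN} studied products involving Kummer varieties and K3
surfaces, under hypotheses on rational points. The closest work is that of Liang
\cite{L23}, who proved the compatibility for products of rationally connected
varieties, K3 surfaces, Kummer varieties and one curve.

In these works each factor other than the curve has torsion-free geometric Picard
group, and its Brauer group is finite modulo constants. Theorem~\ref{thm:main}
requires neither property. For example, $X$ may be an Enriques surface or any
regular surface of general type, while $Y$ may be an abelian variety of any
dimension. For two irregular factors we prove a reduction.

\begin{theorem}\label{thm:curves}
Suppose that every product of two curves over $k$ satisfies {\rm(E)}. If $X$ and
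$Y$ are varieties over $k$ which have zero-cycles of degree one and satisfy
{\rm(E)}, then $X\times Y$ satisfies {\rm(E)}.
\end{theorem}

\begin{remark}
We do not settle the product problem in full. We do not prove (E) for products of
two curves (see \cite{GK} for evidence in the case of elliptic curves), and our
argument uses the zero-cycles of degree one. Both theorems are relative
statements: they take (E) for the factors as a hypothesis.
\end{remark}

Fix zero-cycles $x_0$ on $X$ and $y_0$ on $Y$ of degree one.

\begin{defn}
The \emph{mixed part} $K\subset\CH_0(X\times Y)$ is the intersection of the
kernels of the push-forwards to $X$ and to $Y$. We define
$K_v\subset C_v(X\times Y)$ in the same way.
\end{defn}

Both theorems are consequences of the next one, in which $Y$ is not assumed to
satisfy (E).

\begin{theorem}\label{thm:mixed}
The complex
\begin{equation}\label{eq:mixed}
 \widehat K\longrightarrow\prod_v\widehat{K_v}\longrightarrow
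 \Hom(\Br(X\times Y),\QQ/\ZZ)
\end{equation}
is exact in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $H^1(X,\cO_X)=0$ and $X_F$ satisfies {\rm(E)} for every finite extension $F/k$;
\item every product of two curves over $k$ satisfies {\rm(E)}.
\end{enumerate}
\end{theorem}

\subsection{Ramified classes and norms}
To approximate a local class $x\times y$ we must approximate $x$ and $y$ over a
common number field. It is easy to find a field $L$ over which $y$ can be
approximated. Approximating $x$ over $L$ then requires a class in $H^1(L,M)$ with
prescribed localisations, where $M$ is the abelianised geometric fundamental group
of $X$. This class must be unramified at all good places, so its existence depends
on class groups over which we have no control.

We therefore allow the class to ramify at auxiliary primes, chosen so that $y$ is
locally divisible at them. For suitable $L$ the only remaining obstruction is the
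Brauer--Manin obstruction. We then move $y$ in its linear equivalence class on a
curve, until its residue fields are ramified enough to absorb the ramification of
the cohomology class.

The passage to ramified extensions to make a cohomology class locally trivial is
familiar from work on Tate--Shafarevich groups, for instance that of Clark--Sharif
\cite{CS}. Replacing a divisor class by one closed point with prescribed local
behaviour is standard in the fibration method for zero-cycles \cite{W,HW}. The
comparison of Brauer groups over sufficiently general extensions follows an idea
of Liang \cite{L13}.

\subsection{Outline of the paper}
Section~\ref{sec:mixed} states the results that we quote and reduces
Theorem~\ref{thm:mixed} to an approximation problem at finitely many places. In
Section~\ref{sec:curve} we move local cycles onto curves and prove case (b).
Section~\ref{sec:lift} lifts cohomology classes to zero-cycles on $X$, and
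Section~\ref{sec:ram} constructs the ramified closed points. The proofs are
completed in Section~\ref{sec:proofs}.

\section{The mixed part of the Chow group}\label{sec:mixed}

For a prime $p$ write $A\{p\}$ for the $p$-primary torsion of $A$, and put
$A^{(p)}=\varprojlim_aA/p^aA$. Let $A_0$ denote the degree zero part of $\CH_0$,
and let $N_{E/F}$ denote push-forward along a finite field extension. For a
variety $V/k$ put $\bar V=V_{\bar k}$ and $\pi_V=\pi_1(\bar V)^{\rm ab}$. We use
the following results.

\begin{enumerate}[label=(F\arabic*),leftmargin=10mm,itemsep=1mm]
\item\label{F:cont} If $E$ is a local field of characteristic zero and $V/E$ is a
variety, then $V(E)\to\CH_0(V)/n$ is locally constant \cite[Lemme~1.8]{W}.

\item\label{F:good} Suppose also that $E$ is non-archimedean of residue
characteristic different from $p$, and that $V$ has a smooth projective model with
special fibre $V_s$. Then specialisation is an isomorphism
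$\CH_0(V)/p^a\cong\CH_0(V_s)/p^a$ \cite[Corollary~0.10]{SS}. The reciprocity map
identifies $A_0(V_s)$ with the finite group of Frobenius coinvariants of
$\pi_{V_s}$ \cite[Theorem~1]{KS83}.

\item\label{F:prod} For varieties over $k$, the cokernel of
$\Br X\oplus\Br Y\to\Br(X\times Y)$ is finite \cite[Theorem~B]{SZ}.

\item\label{F:desc} For a variety over $k$, the cokernel of
$\Br X\to(\Br\bar X)^{G_k}$ is finite \cite[Th\'eor\`eme~2.1]{CTSk}.

\item\label{F:hilb} Let $U$ be a dense open subset of an affine space over a
number field $L$, and let $U'\to U$ be a connected finite \'etale cover. For any
finite set $T$ of places, the points of $U(L)$ with connected fibre are dense in
$\prod_{w\in T}U(L_w)$ (Hilbert's irreducibility theorem with weak approximation,
see \cite{Ek}).

\item\label{F:frat} The Frattini subgroup of a compact $p$-adic Lie group is open
\cite[Section~10.6]{Se}. So there is a finite quotient such that any closed
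subgroup surjecting onto it is the whole group.

\item\label{F:PT} Let $M$ be a finite $p$-primary $G_L$-module and put
$M^D=\Hom(M,\mu_{p^\infty})$. Let $T$ be a finite set of places containing those
above $p$ and $\infty$ and those where $M$ ramifies. Write $G_{L,T}$ for the Galois
group of the maximal extension unramified outside $T$. Then the images of
$H^1(G_{L,T},M)$ and $H^1(G_{L,T},M^D)$ in the sums over $T$ of the local
cohomology groups are exact annihilators of each other \cite[Theorem~I.4.10]{Mi}.
\end{enumerate}

The maps $z\mapsto x_0\times{\rm pr}_{Y*}z$ and $z\mapsto{\rm pr}_{X*}z\times y_0$
are commuting idempotents $\epsilon_1,\epsilon_2$. The idempotent
$\epsilon=(1-\epsilon_1)(1-\epsilon_2)$ projects $\CH_0(X\times Y)$ onto $K$, and
$C_v(X\times Y)$ onto $K_v$. If a factor is a point these groups vanish, so we
assume that both factors have positive dimension.

\begin{lemma}\label{lem:gen}
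Every element of $K_v$ is a finite sum of classes
\[
 N_{E/k_v}\big((x-x')\times(y-y')\big),
\]
where $E/k_v$ is finite, $x,x'\in X(E)$ and $y,y'\in Y(E)$.
\end{lemma}

\begin{proof}
Applying $\epsilon$ to a closed point with residue field $E$ gives
$N_{E/k_v}((x-x_0)\times(y-y_0))$, with $x\in X(E)$ and $y\in Y(E)$. Over $E$ write
$y_0=\sum n_jN_{E_j/E}(y_j)$ with $y_j\in Y(E_j)$. Since $\sum n_j[E_j:E]=1$, we
have $y-y_0=\sum n_jN_{E_j/E}(y-y_j)$. Apply the projection formula, and then
argue in the same way with $x-x_0$. Signs are absorbed by exchanging $x$ and $x'$.
\end{proof}

Let $V/k$ be a variety and let $E$ be a field containing $k$. For $x,x'\in V(E)$
let $\kappa_V(x-x')\in H^1(E,\pi_V/m)$ be the difference of the corresponding
sections of the fundamental group. This construction is functorial in $V$. For a
curve $C$ with Jacobian $J$, we identify $\pi_C/m$ with $J[m]$ so that
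$\kappa_C(x-x')$ is the Kummer class of $[x-x']\in J(E)$.

Because $x_0$ has degree one, the map $H^2(k,\pi_X/m)\to H^2(X,\pi_X/m)$ is
injective. Hence there is a class $\tau_X\in H^1(X,\pi_X/m)$ whose restriction to
$\bar X$ is the projection $\pi_X\to\pi_X/m$. Evaluation of $\tau_X$ gives
homomorphisms $A_0(X_E)\to H^1(E,\pi_X/m)$ which extend $\kappa_X$ and commute with
restriction and norm. The same applies to $Y$.

A $G_k$-equivariant pairing $\varphi\colon\pi_X\otimes\pi_Y\to\mu_m$ therefore
defines a class $\alpha_\varphi\in\Br(X\times Y)[m]$, the image of
$\varphi_*(\tau_X\cup\tau_Y)$. It satisfies
\begin{equation}\label{eq:eval}
 \alpha_\varphi\big((x-x')\times(y-y')\big)
 =\varphi_*\big(\kappa_X(x-x')\cup\kappa_Y(y-y')\big)\in\Br E.
\end{equation}

Now fix a prime $p$. Let $S$ be a finite set of places of $k$, containing those
above $p$ and $\infty$, outside which $X$ and $Y$ have smooth projective models.
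We also write $S$ for the set of places above $S$ in a finite extension.

\begin{prop}\label{prop:reduce}
The complex \eqref{eq:mixed} is exact if the following holds for every $p$.
\begin{itemize}
\item[$(*)$] For every sufficiently large power $n$ of $p$ and every
$(z_v)\in\bigoplus_{v\in S}K_v$ orthogonal to $\Br(X\times Y)\{p\}$, there is
$z\in\CH_0(X\times Y)$ with $z=z_v$ in $C_v(X\times Y)/n$ for all $v\in S$.
\end{itemize}
\end{prop}

\begin{proof}
The complex is the product of its pro-$p$ components. By \ref{F:good} and the
equality $\pi_{X\times Y}=\pi_X\times\pi_Y$, we have $K_v^{(p)}=0$ for $v\notin S$.
Put $H=\bigoplus_{v\in S}K_v^{(p)}$, and let $H^0\subset H$ be the orthogonal
complement of the Brauer group. We must show that $K^{(p)}\to H^0$ is surjective.

Classes from $\Br X$ and $\Br Y$ vanish on each $K_v$. By \ref{F:prod}, there is
therefore an integer $b$ with $p^bH\subset H^0$. Take $n\ge p^{b+1}$ as in $(*)$.
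Any $h\in H^0$ is congruent modulo $nH$ to an element of
$\bigoplus_{v\in S}K_v$, and this element is orthogonal to $\Br(X\times Y)\{p\}$.
Applying $(*)$ and then $\epsilon$, we find $z\in K$ with
$h-z\in nH\subset pH^0$. Iterating gives $h=\sum_{j\ge0}p^jz_j$ with $z_j\in K$.
\end{proof}

\section{Moving local cycles onto curves}\label{sec:curve}

A curve in $Y$ usually has many more abelian covers than $Y$ does. We choose one
for which the extra covers cause no new obstruction.

\begin{lemma}\label{lem:curve}
Let $Y/k$ be a variety of positive dimension. Let $N$ be a discrete $p$-primary
$G_k$-module with $N[p]$ finite. Suppose given finitely many non-empty open sets
$\Omega_j\subset Y(E_j)$, where each $E_j$ is a finite extension of a completion of
$k$. Then there is a curve $C\subset Y$ over $k$ such that
\begin{enumerate}[label=(\roman*)]
\item $C(E_j)$ meets $\Omega_j$ for every $j$, and
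\item every continuous $G_k$-homomorphism $\pi_C\to N$ factors through the
surjection $\pi_C\to\pi_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim Y=1$ take $C=Y$. Otherwise choose a point in each $\Omega_j$. For $d$
large and each place $v$ involved, there is a smooth hypersurface section of
$Y_{k_v}$ of degree $d$ through the images of the chosen points above $v$
\cite{KA}. Let $U$ be the space of smooth hypersurface sections of degree $d$. The
universal section is smooth over $U$. By the implicit function theorem, every
section close enough to these local ones meets each $\Omega_j$.

If $\dim Y\ge3$, choose such a section over $k$ by weak approximation. By the
Lefschetz theorem it has the same geometric fundamental group as $Y$, and we
conclude by induction.

Suppose that $\dim Y=2$. The group $\pi_1(U)$ acts on the pro-$p$ completion of
$\pi_C$, where $C$ is a fibre of the universal section. It also acts on $N$,
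through $G_k$. The image of the combined action is a compact $p$-adic Lie group.
By \ref{F:hilb} and \ref{F:frat} we can choose $C\in U(k)$, satisfying (i), such
that $G_k$ surjects onto this image. Any $G_k$-homomorphism
$\varphi\colon\pi_C\to N$ is then invariant under geometric monodromy.

Choose a Lefschetz pencil over $\CC$ containing $C$. The kernel of the surjection
$H_1(C(\CC),\ZZ)\to H_1(Y(\CC),\ZZ)$ is generated by the vanishing cycles $\delta$
\cite{La}. The Picard--Lefschetz formula gives
$\langle\gamma,\delta\rangle\varphi(\delta)=0$ for all $\gamma$. Each $\delta$ is
represented by a simple closed curve, so it is either zero or primitive. In the
second case some $\gamma$ has $\langle\gamma,\delta\rangle=1$. Thus
$\varphi(\delta)=0$ in both cases, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}(b)]
We verify $(*)$, taking $n$ large enough to kill the $p$-part of the cokernel in
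\ref{F:prod}. Write each $z_v$ as in Lemma~\ref{lem:gen}. By \ref{F:cont}, small
movements of the points change neither $z_v$ modulo $nK_v$ nor the orthogonality
hypothesis.

Apply Lemma~\ref{lem:curve} to $Y$ with $N=\Hom(\pi_X,\mu_{p^\infty})$ to obtain
$D\subset Y$. Then apply it to $X$ with $N=\Hom(\pi_D,\mu_{p^\infty})$ to obtain
$C\subset X$. We may assume that all the points lie on $C$ and $D$, so that the
same formulas define classes $z'_v$ on $C\times D$ above the $z_v$. Put $z'_v=0$
for $v\notin S$. By construction, every equivariant pairing
$\pi_C\otimes\pi_D\to\mu_{p^\infty}$ factors first through $\pi_X\otimes\pi_D$ and
then through $\pi_X\otimes\pi_Y$.

Let $m$ be a power of $p$ and let $\alpha\in\Br(C\times D)[m]$. Lift $\alpha$ to
$a\in H^2(C\times D,\mu_m)$. The geometric K\"unneth component of $a$ in
$H^1\otimes H^1$ is an equivariant pairing
$\varphi\colon\pi_C\otimes\pi_D\to\mu_m$. Given $x'\in C(E)$ and $y'\in D(E)$,
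consider the class
\[
 a-a|_{C\times y'}-a|_{x'\times D}+a(x',y')
\]
on $(C\times D)_E$. It lies in the direct summand of the cohomology given by the
tensor product of the reduced complexes of the pointed curves $(C,x')$ and
$(D,y')$. Geometrically this tensor product has no cohomology below degree $2$,
and it has cohomology $H^1\otimes H^1$ in degree $2$. The displayed class is
therefore determined by $\varphi$. Up to a universal sign, it is the image under
$\varphi$ of the cup product of the two universal pointed torsors.

Evaluating at $(x,y)$ and comparing with \eqref{eq:eval}, we obtain
\[
 \sum_v\inv_v\alpha(z'_v)=\pm\sum_{v\in S}\inv_v\alpha_\varphi(z_v)=0,
\]
where on the right $\varphi$ is regarded as a pairing on $\pi_X\otimes\pi_Y$. So
the pro-$p$ component of $(z'_v)$ is orthogonal to $\Br(C\times D)$. By (E) it is
congruent modulo $n$ to a global class, whose push-forward to $X\times Y$ is the
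required $z$.
\end{proof}

\section{Lifting cohomology classes to zero-cycles}\label{sec:lift}

From now on $X$ is as in Theorem~\ref{thm:mixed}(a). Then $\pi_X$ is finite and
$\Pic\bar X$ is finitely generated. Fix a power $e>1$ of $p$ which kills
$M=\pi_X\{p\}$, and identify $M$ with $\pi_X/e$. Write
$\tau=\tau_X\in H^1(X,M)$. We have $M^D=(\Pic\bar X)\{p\}$, and we let $\Lambda$ be
the quotient of $\Pic\bar X$ by its torsion subgroup.

The module $M$ is unramified outside $S$. For a finite extension $F/k$ and a place
$w\notin S$, it follows from \ref{F:good} that $\tau$ induces an isomorphism
\begin{equation}\label{eq:unr}
 A_0(X_{F_w})^{(p)}\xrightarrow{\ \sim\ }H^1_{\rm nr}(F_w,M).
\end{equation}
Define
\[
 \Phi(F)=\frac{\Br(X_F)\{p\}}{\Br(F)\{p\}+\{\tau\cup b:b\in H^1(F,M^D)\}}.
\]
This group is not known to be finite, but we can bound its growth.

\begin{lemma}\label{lem:Phi}
There are a finite Galois extension $k_1/k$ and a constant $B$ with the following
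properties. If $F\subset F'$ are finite extensions of $k$ linearly disjoint from
$k_1$, then $\Phi(F)\to\Phi(F')$ is injective and $[\Phi(F):\Phi(k)]\le B$.
\end{lemma}

\begin{proof}
Modulo constants, the algebraic Brauer group of $X_F$ embeds in
$H^1(F,\Pic\bar X)$. Under this embedding $\tau\cup b$ is, up to sign, the image of
$b$ under $M^D\subset\Pic\bar X$ \cite[Theorem~4.1.1]{Sk}. Hence the kernel of
\[
 \Phi(F)\longrightarrow(\Br\bar X)\{p\}^{G_F}
\]
embeds in $H^1(F,\Lambda)$, compatibly with restriction.

The image $\Gamma$ of $G_k$ acting on $\Lambda\oplus(\Br\bar X)\{p\}$ is a compact
$p$-adic Lie group. By \ref{F:frat} there is $k_1$ such that $G_F$ surjects onto
$\Gamma$ whenever $F$ is linearly disjoint from $k_1$. For such $F$ we have
$(\Br\bar X)\{p\}^{G_F}=(\Br\bar X)\{p\}^{G_k}$. Since $\Lambda$ is torsion-free,
$H^1(F,\Lambda)$ is inflated from the finite group through which $G_F$ acts, so it
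equals $H^1(k,\Lambda)$. Injectivity follows. For $B$ we may take the product of
$\#H^1(k,\Lambda)$ and the order of the cokernel in \ref{F:desc}.
\end{proof}

\begin{prop}\label{prop:lift}
Let $k\subset L_1\subset F$ be finite extensions such that $\Phi(L_1)\to\Phi(F)$ is
surjective. Suppose given $c\in H^1(G_{F,S},M)$ and classes
$\xi_w\in A_0(X_{F_w})$ for $w\in S$, satisfying
\begin{enumerate}[label=(\roman*)]
\item $\tau(\xi_w)=c_w$ for all $w\in S$;
\item $\sum_{w\mid u}N_{F_w/L_{1,u}}\xi_w=0$ for every place $u\in S$ of $L_1$;
\item $\cores_{F/L_1}c=0$.
\end{enumerate}
Then for every power $n$ of $p$ there is $\xi\in\CH_0(X_F)$ with $\xi=\xi_w$ in
$C_w(X_F)/n$ for all $w\in S$.
\end{prop}

\begin{proof}
For $w\notin S$ let $\xi_w\in A_0(X_{F_w})^{(p)}$ correspond to $c_w$ under
\eqref{eq:unr}. We show that $(\xi_w)\in\prod_wC_w(X_F)^{(p)}$ is orthogonal to
$\Br X_F$. Only the $p$-primary part needs to be considered.

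The family has degree zero, so it is orthogonal to $\Br F$. Its pairing with
$\tau\cup b$ is $\sum_w\inv_w(c\cup b)=0$. Its norm to $L_1$ vanishes at the places
in $S$ by (ii), and at the other places by (iii) and \eqref{eq:unr}. It is
therefore orthogonal to the image of $\Br X_{L_1}$. By the hypothesis on $\Phi$,
these three kinds of classes generate $\Br(X_F)\{p\}$. Now apply (E) for $X_F$ and
reduce modulo $n$.
\end{proof}

\section{Closed points with prescribed ramification}\label{sec:ram}

\begin{lemma}\label{lem:ram}
Let $C$ be a curve of genus $g$ over a number field $L$, with Jacobian $J$. Let $y$
be a divisor of degree zero on $C$, let $e\ge2$, and let $L'/L$ be a finite Galois
extension. Let $Q$ and $T$ be disjoint finite sets of places such that
\begin{itemize}
\item each $q\in Q$ is finite, $C$ has good reduction at $q$, and $[y]\in eJ(L_q)$;
\item $C(L_w)\ne\emptyset$ for each $w\in T$.
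\end{itemize}
Then $y$ is linearly equivalent to a difference $P_1-P_2$ of closed points whose
residue fields $F_j$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $F_j/L$ is linearly disjoint from $L'$ and has degree divisible by $e$.
\item Every place of $F_j$ above $Q$ has ramification index over $L$ divisible by $e$.
\item Above each $w\in T$ there is a place of $F_j$ of local degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a divisor $D$ of degree at least $2g+1$, and put $D_1=eD+y$ and $D_2=eD$. We
shall take $P_j$ to be the zero divisor of a section $\sigma\in H^0(C,\cO(D_j))$.
Its degree is then divisible by $e$.

Let $q\in Q$, let $\varpi$ be a uniformiser of $L_q$, and let $\mathcal C$ be a
smooth projective model at $q$. The curve $C_{L_q}$ has a divisor of degree one,
since its special fibre does. Hence $J(L_q)=\Pic^0(C_{L_q})$. It follows that
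$\cO(D_j)$ is isomorphic over $L_q$ to $\cL^e$, for some line bundle $\cL$ on
$\mathcal C$ of degree $\deg D$.

On the special fibre, $H^1$ of every positive power of $\cL$ vanishes, so sections
of these powers lift to $\mathcal C$. Choose $s\in H^0(\mathcal C,\cL)$ with
non-zero reduction $\bar s$. The vanishing of $H^1$ for $\cL^{e-1}$ shows that there
is $t\in H^0(\mathcal C,\cL^e)$ which vanishes at no zero of $\bar s$. Impose the
non-empty open condition
\[
 \sigma\equiv s^e+\varpi t\pmod{\varpi^2H^0(\mathcal C,\cL^e)}.
\]
Suppose that $\sigma$ vanishes at a point $P$ over a finite extension of $L_q$, and
trivialise $\cL$ along the corresponding integral point. Then $s(P)$ is not a unit,
so $t(P)$ is a unit. Hence $s(P)^e$ has the same valuation as $\varpi$, and the
ramification index of the extension is divisible by $e$.

At $w\in T$ impose the condition that $\sigma$ have a simple zero in $C(L_w)$. This
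condition is open, and it is non-empty because $D_j$ is very ample.

The incidence scheme $\{(\sigma,P):\sigma(P)=0\}$ is a vector bundle over $C$, so
it is geometrically integral. It is finite \'etale over a dense open subset of the
affine space $H^0(C,\cO(D_j))$. Apply \ref{F:hilb} to its base change to $L'$,
regarded as a cover over $L$. We obtain a section $\sigma$ satisfying all the local
conditions, whose zero divisor is reduced and remains irreducible over $L'$. This
divisor is the required point $P_j$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}(a)]
We verify $(*)$ for $n$ divisible by $e$. By Lemma~\ref{lem:gen} there are finitely
many indices $i$, with places $v_i\in S$ and finite extensions $E_i/k_{v_i}$, such
that
\begin{equation}\label{eq:zv}
 z_v=\sum_{v_i=v}N_{E_i/k_v}\big(\xi_i\times(y_i-y_i')\big),
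 \qquad \xi_i\in A_0(X_{E_i}),\quad y_i,y_i'\in Y(E_i).
\end{equation}
Apply Lemma~\ref{lem:curve} with $N=M^D$ to obtain a curve $C\subset Y$, with
Jacobian $J$. By \ref{F:cont} we may move the $y_i$ and $y_i'$ onto $C$, so that
\eqref{eq:zv} still holds modulo $n$.

Any $\varphi\in\Hom_{G_k}(J[e],M^D)$ factors through $\pi_Y$. It therefore defines a
class $\alpha_\varphi\in\Br(X\times Y)[e]$. By \eqref{eq:eval}, the orthogonality
hypothesis gives
\begin{equation}\label{eq:BM}
 \sum_i\inv_{E_i}\big(\tau(\xi_i)\cup\varphi_*\kappa_C(y_i-y_i')\big)=0
 \qquad\text{for all }\varphi\in\Hom_{G_k}(J[e],M^D).
\end{equation}
Enlarge the Galois extension $k_1$ of Lemma~\ref{lem:Phi} so that $G_{k_1}$ acts
trivially on $M$, $\mu_e$ and $J[e]$. Call a finite extension of $k$
\emph{admissible} if it is linearly disjoint from $k_1$.

\medskip\noindent\emph{Step 1: stabilising the Brauer group.}
Consider the admissible fields $L_1$ having distinct places $u_i\mid v_i$ with
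$L_{1,u_i}\cong E_i$ over $k_{v_i}$. Such fields exist, by Krasner's lemma and
\ref{F:hilb} applied to the universal monic polynomial of large degree. By
Lemma~\ref{lem:Phi} we may choose one for which $[\Phi(L_1):\Phi(k)]$ is maximal.
Then
\begin{equation}\label{eq:stable}
 \Phi(L_1)\xrightarrow{\ \sim\ }\Phi(F)
\end{equation}
for every admissible $F\supset L_1$ with a place of local degree one above each
$u_i$. We fix the identifications $L_{1,u_i}=E_i$.

\medskip\noindent\emph{Step 2: a global divisor.}
We construct an admissible field $L\supset L_1$, two distinct places $w_i,w_i'$ of
local degree one above each $u_i$, and points $P,P'\in C(L)$. The divisor $y=P-P'$
will satisfy
\begin{equation}\label{eq:y}
 y\equiv y_i-y_i'\ \text{ at }w_i,\qquad y\equiv0\ \text{ at }w_i'
 \qquad\text{in }\CH_0(C_{E_i})/n.
\end{equation}
In addition, its Kummer class $\kappa=\kappa_C(y)\in H^1(L,J[e])$ will restrict to a
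surjection $G_{Lk_1}\to J[e]$.

First choose an admissible quadratic extension $L_2/L_1$ in which all the $u_i$
split. Choose a dominant rational map $\rho$ from $C\times C$ to the affine plane,
and a dense open set $U$ over which $\rho$ is finite \'etale. At the two places of
$L_2$ above $u_i$, choose points of $\rho^{-1}(U)(E_i)$ close to $(y_i,y_i')$ and to
$(y_i,y_i)$ respectively.

Let $Z\to C\times C$ be the pull-back of $[e]\colon J\to J$ by the difference map.
It is geometrically connected. By \ref{F:hilb} there is a point $t\in U(L_2)$, close
to the images of the chosen local points, whose fibre in $Z_{L_2k_1}$ is connected.
The fibre $\rho^{-1}(t)$ is then the spectrum of an admissible field $L$, and it
defines $(P,P')$. Connectedness of the fibre in $Z_{L_2k_1}$ gives the assertion
about $\kappa$. The implicit function theorem provides $w_i$ and $w_i'$, and
\eqref{eq:y} follows from \ref{F:cont}.

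For each place $w\in S$ of $L$ define
\[
 \xi_w=\begin{cases}\phantom{-}\xi_i&\text{if }w=w_i,\\
 -\xi_i&\text{if }w=w_i',\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
Then \eqref{eq:zv} and \eqref{eq:y} give
\begin{equation}\label{eq:sum}
 z_v\equiv\sum_{w\mid v}N_{L_w/k_v}(\xi_w\times y)\pmod n\qquad(v\in S).
\end{equation}

\medskip\noindent\emph{Step 3: a ramified cohomology class.}
Let $L^\dagger$ be the extension of $Lk_1$ cut out by $\kappa$. It is Galois over
$L$, and there is an exact sequence
\[
 0\longrightarrow J[e]\longrightarrow\Gal(L^\dagger/L)
 \longrightarrow\Gal(k_1/k)\longrightarrow1.
\]
The group $H^1(G_{L,S},M^D)$ is finite. Let $b$ be an element whose restriction to
$L^\dagger$ is non-zero. By Chebotarev's theorem there is a place $q\notin S$ of good
reduction for $C$, split completely in $L^\dagger$, with $b_q\ne0$. Choose one such
place for each such $b$, and let $Q$ be the set of places chosen.

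We claim that there is $c\in H^1(G_{L,S\cup Q},M)$ with $c_w=\tau(\xi_w)$ for all
$w\in S$. By \ref{F:PT} it suffices to prove that
\begin{equation}\label{eq:obs}
 \sum_{w\in S}\inv_w\big(\tau(\xi_w)\cup b_w\big)=0
\end{equation}
for every $b\in H^1(G_{L,S\cup Q},M^D)$ which vanishes at all places of $Q$.

Such a class $b$ is unramified outside $S$. By the choice of $Q$ it is inflated from
$\Gal(L^\dagger/L)$. Its restriction to the subgroup $J[e]$ is an element
$\varphi\in\Hom_{G_k}(J[e],M^D)$. The class $b-\varphi_*\kappa$ is then inflated from
$\Gal(k_1/k)$, so it is the restriction of a class $b_0\in H^1(k,M^D)$.

The contributions of $b_0$ to \eqref{eq:obs} at $w_i$ and $w_i'$ cancel. By
\eqref{eq:y}, the contribution of $\varphi_*\kappa$ is the left side of
\eqref{eq:BM}, which is zero. This proves the claim.

\medskip\noindent\emph{Step 4: removing the ramification.}
Each $q\in Q$ splits completely in $L^\dagger$, so $[y]\in eJ(L_q)$. Apply
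Lemma~\ref{lem:ram} with $T=\{w_i\}$ and $L'=Lk_1$. We obtain $y\sim P_1-P_2$, where
the residue fields $F_1$ and $F_2$ are admissible and satisfy \eqref{eq:stable}.

Let $F$ be either of these fields. For $q\in Q$, the restriction of $c$ to inertia
at $q$ is a homomorphism to $M$. It factors through the quotient of order $e$ of
tame inertia. By Lemma~\ref{lem:ram}(ii), the restriction $c_F$ is therefore
unramified above $Q$. Thus $c_F\in H^1(G_{F,S},M)$.

At a place of $F$ above $w\in S$, take the base change of $\xi_w$. These classes
satisfy condition (i) of Proposition~\ref{prop:lift}. The sum of their norms to
$L_w$ is $[F:L]\xi_w$, and the terms at $w_i$ and $w_i'$ cancel on taking norms to
$L_1$. This gives (ii). Finally $\cores_{F/L}c_F=[F:L]c=0$ because $e$ divides
$[F:L]$, which gives (iii).

We obtain classes $\xi^{(j)}\in\CH_0(X_{F_j})$, for $j=1,2$, which are congruent
modulo $n$ to the base change of $\xi_w$ at every place above each $w\in S$. Let
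$\tilde P_j\in Y(F_j)$ be the point defined by $P_j$, and put
\[
 z=N_{F_1/k}\big(\xi^{(1)}\times\tilde P_1\big)
  -N_{F_2/k}\big(\xi^{(2)}\times\tilde P_2\big).
\]
For $v\in S$, the projection formula and \eqref{eq:sum} show that
\[
 z=\sum_{w\mid v}N_{L_w/k_v}\big(\xi_w\times(P_1-P_2)\big)
  =\sum_{w\mid v}N_{L_w/k_v}(\xi_w\times y)=z_v
\]
in $C_v(X\times Y)/n$. At infinite places we use that the product of a norm with any
zero-cycle is again a norm. This proves $(*)$, and Proposition~\ref{prop:reduce}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:curves}]
Let $z\in\prod_v\widehat{C_v(X\times Y)}$ be orthogonal to $\Br(X\times Y)$. Its
projections are orthogonal to $\Br X$ and to $\Br Y$. By (E) they are the images of
classes $x\in\widehat{\CH_0(X)}$ and $y\in\widehat{\CH_0(Y)}$. Comparing at a finite
place shows that $x$ and $y$ have the same degree $\delta\in\widehat\ZZ$. The family
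\[
 z-\big(x\times y_0+x_0\times y-\delta\,x_0\times y_0\big)
\]
has both projections zero, so it lies in $\prod_v\widehat{K_v}$. It is still
orthogonal to $\Br(X\times Y)$. By Theorem~\ref{thm:mixed} it comes from
$\widehat K$, and hence $z$ comes from $\widehat{\CH_0(X\times Y)}$.
\end{proof}

\end{document}
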